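\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Db}{\overline{\mathbb{D}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ap}{\mathcal{A}^{+}_{\alpha,\beta}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{cor}{Corollary}

\begin{document}

\title[Closed ideals of Beurling algebras: a direct proof]
{Closed ideals of analytic Beurling algebras on the bidisc: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection*{\small Abstract}{\small
Two theorems of Bouya, El-Fallah and Kellay give conditions under which a
function $f$ in an analytic Beurling algebra of the bidisc generates the ideal
of its zero set. We prove both by one elementary construction: we cut off
$1/f$, keep the analytic part, and bound the remainder by Cauchy's theorem.
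No Bezout equation, resolvent or Phragm\'en--Lindel\"of principle is needed.}

\section{Introduction}

Write $\D$ for the open unit disc, $\T$ for its boundary, and $\A(\D^n)$ for the
algebra of holomorphic functions on $\D^n$ that extend continuously to $\Db^n$.
For a function $f$ in a Banach algebra $B\subset\A(\D^n)$ and a closed set
$E\subset\Db^n$, we use the following notation:
\begin{itemize}
\item $Z_f$ is the set of zeros of $f$ in $\Db^n$;
\item $I(f)$ is the closure of $fB$ in $B$;
\item $I(E)$ is the ideal of all functions in $B$ that vanish on $E$.
\end{itemize}
One always has $I(f)\subset I(Z_f)$, and the problem is to decide when equality
holds. In the disc algebra, if $Z_f\subset\T$, the Beurling--Rudin theorem says
that it holds exactly when $f$ is outer. Kahane \cite{Kah} proved the
corresponding statement for analytic Beurling algebras of the disc when
$Z_f=\{1\}$. In connection with a problem of Levin on translates of functions of
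two variables, Hedenmalm \cite{Hed1,Hed2,Hed3} studied the question in the
bidisc. For $B=\A(\D^2)$ he settled the case $Z_f\subset\{1\}\times\Db$, and he
gave a sufficient condition when $Z_f$ is the set
\[
X=(\{1\}\times\Db)\cup(\Db\times\{1\}).
\]

Bouya, El-Fallah and Kellay \cite{BEK} carried these results over to the algebras
\[
\Ap=\Big\{f\in\A(\D^2):\
\|f\|_{\alpha,\beta}=\sum_{n,m\ge0}|\widehat f(n,m)|(1+n)^\alpha(1+m)^\beta<\infty\Big\}.
\]
From now on $B=\Ap$. Their results are the following.

\begin{thm}\label{t1}
Let $0\le\alpha<1$ and $0<\beta<1$, and let $f\in\Ap$ have zero set
$\{1\}\times\Db$. Then $I(f)=I(\{1\}\times\Db)$ if and only if $f(\cdot,w)$ is
outer for every $w\in\Db$.
\end{thm}

\begin{cor}
Let $0\le\alpha<1$ and $0<\beta<1$, and let $f\in\Ap$ have zero set $\{(1,1)\}$.
Then $I(f)=I(\{(1,1)\})$ if and only if $f(\cdot,1)$ and $f(1,\cdot)$ are outer.
\end{cor}

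\begin{thm}\label{t2}
Let $0<\alpha,\beta<1$, and let $f\in\Ap$ have zero set $X$. Put
$\rho(z,w)=\min(|1-z|,|1-w|)$. If
\[
\big|\log|f(z,w)|\big|=o\big(1/\rho(z,w)\big)
\qquad\text{as }\rho(z,w)\to0,\quad (z,w)\in\D^2,
\]
then $I(f)=I(X)$.
\end{thm}

The proofs in \cite{BEK}, the only ones we know, estimate a resolvent in
$\Ap/I(f)$ and then apply Phragm\'en--Lindel\"of theorems. For Theorem~\ref{t2}
the resolvent is that of a specially constructed element of the algebra. To
bound it, the authors prove an estimate for inverses in two variables and then a
corona theorem with bounds, which extends \cite{EZ} and requires two successive
$\bar\partial$ corrections. The combination of a corona theorem and a resolvent
is also used in recent work on cyclicity \cite{EKZ,Tor}.

We give a direct proof of all three statements. Let $\chi$ be a function on
$\T^2$ supported away from the zeros of $f$, let $q=\chi/f$, and let $q^+$ be the
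analytic part of the Fourier series of $q$. Then
\[
fq^+\in I(f)\qquad\text{and}\qquad \chi-fq^+=f\,(q-q^+).
\]
So it is enough to choose $\chi$ close to a power of $1-z$, or of $(1-z)(1-w)$,
in such a way that $q-q^+$ is small. In each variable concerned, we build $\chi$
from a singular inner function with two small atoms at $e^{\pm i\theta}$, and we
delete the short arc between them. This inner function is exponentially small on
a path that joins the two atoms inside the disc. Moving the integrals that
define the negative Fourier coefficients of $q$ onto that path gives the
required estimate.

This use of a cut-off is, to our knowledge, new for the problem, but several
ingredients are borrowed. Inserting a factor that vanishes at the ends of a
contour is a classical device, found in M.~Riesz's proof of Fatou's theorem and
in Newman's Tauberian argument \cite{New2}; the latter suggested our cut-off.
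Lemma~\ref{div} is a local form, with a cruder exponent, of the one-variable
estimate for inverses of El-Fallah, Nikolski and Zarrabi \cite{ENZ}. Its proof
is the geometric series argument of \cite{New1,ENZ}, also used in \cite{BEK}.
Lemma~\ref{dini} is essentially \cite[Proposition~1.2]{Hed1}, and
Lemma~\ref{syn} is standard. All of these are proved below. Apart from them we
use only textbook facts: Wiener's lemma, the theorems of Cauchy and Dini, and
inner--outer factorization.

Section~2 contains the estimate for $q-q^+$. Sections~3 and~4 deduce the two
theorems from it.

\section{Division with control of norms}

Throughout, $0\le\alpha<1$, $0<\beta<1$, and $C$ denotes constants that depend
at most on $\alpha$ and $\beta$. For $0\le s<1$, let $\A_s$ and
$\A_{\alpha,\beta}$ be the Banach algebras of functions on $\T$ and on $\T^2$
defined by the norms
\[
\|g\|_s=\sum_{n\in\Z}|\widehat g(n)|(1+|n|)^s,\qquad
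\|q\|_{\alpha,\beta}=\sum_{n,m\in\Z}|\widehat q(n,m)|(1+|n|)^\alpha(1+|m|)^\beta .
\]
We regard $\Ap$ as a closed subalgebra of $\A_{\alpha,\beta}$. For
$q\in\A_{\alpha,\beta}$ we put
\[
q^+=\sum_{n,m\ge0}\widehat q(n,m)z^nw^m\in\Ap .
\]
Note that $\|g(z)h(w)\|_{\alpha,\beta}=\|g\|_\alpha\|h\|_\beta$, and that
$\|f(\lambda,\cdot)\|_\beta\le\|f\|_{\alpha,\beta}$ for $f\in\Ap$ and
$\lambda\in\Db$. Derivatives on $\T$ are taken with respect to the angle. Two
integrations by parts give, since $\alpha,\beta<1$,
\begin{equation}\label{C2}
\|\psi\|_\alpha+\|\psi\|_\beta\le C\|\psi\|_{C^2},\qquad \psi\in C^2(\T).
\end{equation}

A quotient is understood to be $0$ off the support of its numerator. By Wiener's
lemma, an element of $\A_{\alpha,\beta}$ without zeros on $\T^2$ is invertible.
It follows that
\begin{equation}\label{W}
g,f\in\A_{\alpha,\beta},\quad f\ne0\text{ on }\operatorname{supp}g
\quad\Longrightarrow\quad g/f\in\A_{\alpha,\beta}.
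\end{equation}
Indeed, $g/f=g\bar f/(|f|^2+\eta)$, where $\eta\ge0$ is a smooth function on
$\T^2$ that vanishes on $\operatorname{supp}g$ and is positive at the zeros
of~$f$.

\subsection{Division on the circle}

\begin{lem}\label{div}
Let $\psi\in C^2(\T)$, $\|g\|_\beta\le1$ and $0<\delta\le1$. If $|g|\ge\delta$
on $\operatorname{supp}\psi$, then
\[
\|\psi/g\|_\beta\le C\delta^{-N}\|\psi\|_{C^2},\qquad N=4+2/\beta .
\]
\end{lem}

\begin{proof}
Put $n=\lceil(4/\delta)^{1/\beta}\rceil$, $P=\sum_{|k|\le n}\widehat g(k)z^k$ and
$h=P-g$. Then $\|h\|_\beta\le1$ and $\|h\|_0\le n^{-\beta}\le\delta/4$. On
$\operatorname{supp}\psi$ we therefore have $|P|\ge\delta/2\ge2|h|$, so
\[
\psi/g=\sum_{j\ge0}h^j\cdot\psi P^{-j-1}.
\]
The inequality $(1+|k_1+\dots+k_j|)^\beta\le\sum_i(1+|k_i|)^\beta$ gives
$\|h^j\|_\beta\le j\|h\|_\beta\|h\|_0^{j-1}$ for $j\ge1$. Hence
\[
\|h^j\|_\beta\le(j+1)(\delta/4)^{j-1},\qquad j\ge0 .
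\]
Since $|P'|\le n$ and $|P''|\le n^2$, differentiating twice and using \eqref{C2}
gives
\[
\|\psi P^{-j-1}\|_\beta\le C(j+1)^2n^2(2/\delta)^{j+3}\|\psi\|_{C^2}.
\]
Thus $\|\psi/g\|_\beta\le Cn^2\delta^{-4}\|\psi\|_{C^2}\sum_{j\ge0}(j+1)^32^{-j}$,
and $n^2\le C\delta^{-2/\beta}$.
\end{proof}

\subsection{Division on the torus}

The following objects depend on two parameters
\[
0<a<1,\qquad 0<\theta\le a^3 .
\]
Let $J=\{e^{it}:\theta\le t\le2\pi-\theta\}$, oriented from $e^{i\theta}$ to
$e^{-i\theta}$. Let $\Gamma$ be the path with the same endpoints that runs along
a radius from $e^{i\theta}$ to $(1-\theta)e^{i\theta}$, follows the arc
$\{(1-\theta)e^{it}:|t|\le\theta\}$, and returns along a radius to
$e^{-i\theta}$. We do not count the endpoints as points of $\Gamma$, so
$\Gamma\subset\D$. The length of $\Gamma$ is at most $4\theta$. Together $J$ and
$\Gamma$ bound a domain $\Omega\subset\D$ with $1\notin\overline\Omega$. Define
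\[
\varphi_a(z)=(1-z)^5\exp\Big(-a\,\frac{1+z}{1-z}\Big),\qquad
\Phi(z)=\varphi_a(e^{i\theta}z)\,\varphi_a(e^{-i\theta}z).
\]
Both functions belong to $\A(\D)$. Our cut-off is the function $\chi$ on $\T$
that equals $\Phi$ on $J$ and $0$ elsewhere.

\begin{lem}\label{cut}
\begin{enumerate}
\item $\chi\in C^2(\T)$, and $\chi\to(1-z)^{10}$ in $C^2(\T)$ as $a\to0$,
whatever the choice of $\theta\le a^3$.
\item If $\lambda\in\Gamma$ and $d=1-|\lambda|$, then
$|\Phi(\lambda)|\le2^{10}e^{-a/(4d)}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $\varphi_0=(1-z)^5$. We have
\[
(\varphi_a-\varphi_0)(e^{it})=(1-e^{it})^5\,\big(e^{-ia\cot(t/2)}-1\big).
\]
For $0<|t|\le\pi$ and $k=0,1,2$, the $k$th derivatives of the two factors are
$O(|t|^{5-k})$ and $O(a|t|^{-2-k})$ respectively. So the derivatives of order at
most $2$ of the product are $O(a|t|)$. Thus $\varphi_a\in C^2(\T)$, it vanishes
at $1$ together with its first two derivatives, and
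$\|\varphi_a-\varphi_0\|_{C^2}\le Ca$. Consequently $\chi\in C^2(\T)$, and
$\Phi\to(1-z)^{10}$ in $C^2(\T)$ as $a\to0$. On the deleted arc $\T\setminus J$,
the function $(1-z)^{10}$ and its first two derivatives are $O(\theta)$. So
$\chi$ has the same limit as $\Phi$.

(2) One of the two points $\zeta=e^{\pm i\theta}$ satisfies
$|\zeta-\lambda|\le2d$. For this point,
\[
|\varphi_a(\bar\zeta\lambda)|
\le2^5\exp\Big(-a\,\frac{1-|\lambda|^2}{|\zeta-\lambda|^2}\Big)\le2^5e^{-a/(4d)}.
\]
The other factor of $\Phi(\lambda)$ has modulus at most $2^5$.
\end{proof}

The next estimate is the main step in both theorems.

\begin{prop}\label{key}
Let $f\in\Ap$ with $\|f\|_{\alpha,\beta}\le1$, and let $\psi\in C^2(\T)$ have
support $K$. Suppose that $f$ has no zeros in $(\Db\setminus\{1\})\times K$ and
that
\begin{equation}\label{H}
(1-|\lambda|)\log\frac1{|f(\lambda,w)|}\le\frac a{8N},
\qquad\lambda\in\Gamma,\ w\in K,
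\end{equation}
with $N$ as in Lemma~\ref{div}. Then $q(z,w)=\chi(z)\psi(w)/f(z,w)$ belongs to
$\A_{\alpha,\beta}$, and
\begin{equation}\label{neg}
\sum_{n\ge1}\sum_{m\in\Z}|\widehat q(-n,m)|(1+n)^\alpha(1+|m|)^\beta
\le Ca\,\|\psi\|_{C^2}.
\end{equation}
\end{prop}

\begin{proof}
That $q\in\A_{\alpha,\beta}$ follows from \eqref{C2} and \eqref{W}. Put
$g_\lambda=\psi/f(\lambda,\cdot)$. For each $w\in\T$, the function
$\lambda\mapsto\Phi(\lambda)g_\lambda(w)$ is holomorphic in $\Omega$ and
continuous on $\overline\Omega$. By Cauchy's theorem, for $n\ge1$,
\[
\frac1{2\pi}\int_0^{2\pi}q(e^{it},w)e^{int}\,dt
=\frac1{2\pi i}\int_J\lambda^{n-1}\Phi(\lambda)g_\lambda(w)\,d\lambda
=\frac1{2\pi i}\int_\Gamma\lambda^{n-1}\Phi(\lambda)g_\lambda(w)\,d\lambda .
\]
Taking Fourier coefficients in $w$, we obtain
\[
\widehat q(-n,m)=\frac1{2\pi i}\int_\Gamma
\lambda^{n-1}\Phi(\lambda)\,\widehat{g_\lambda}(m)\,d\lambda .
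\]
Let $\lambda\in\Gamma$ and $d=1-|\lambda|$. By \eqref{H}, Lemma~\ref{div}
applies with $\delta=e^{-a/(8Nd)}$ and gives
\[
\|g_\lambda\|_\beta\le Ce^{a/(8d)}\|\psi\|_{C^2}.
\]
Moreover $\sum_{n\ge1}(1+n)^\alpha|\lambda|^{n-1}\le2d^{-2}$. By
Lemma~\ref{cut}(2), the left side of \eqref{neg} is therefore at most
\[
\frac1\pi\int_\Gamma d^{-2}|\Phi(\lambda)|\,\|g_\lambda\|_\beta\,|d\lambda|
\le C\|\psi\|_{C^2}\int_\Gamma d^{-2}e^{-a/(8d)}\,|d\lambda| .
\]
The last integrand is at most $Ca^{-2}$, and $\Gamma$ has length at most $4a^3$.
\end{proof}

\section{Proof of Theorem 1}

We need two short lemmas. The first reduces each theorem to finding one
polynomial in $I(f)$.

\begin{lem}\label{syn}
Let $I$ be a closed ideal of $\Ap$. If $(1-z)^{10}\in I$, then
$I(\{1\}\times\Db)\subset I$. If $(1-z)^{10}(1-w)^{10}\in I$, then
$I(X)\subset I$.
\end{lem}

\begin{proof}
The polynomial $e_n=1-(1+z+\dots+z^{n-1})/n$ is divisible by $1-z$, and
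\[
\|(1-z)-(1-z)e_n\|_{\alpha,\beta}=\|1-z^n\|_\alpha/n\longrightarrow0
\]
because $\alpha<1$. Hence, for $g\in\Ap$, the relation $(1-z)^2g\in I$ implies
$(1-z)g\in I$. The same is true in the variable $w$. Repeating this, we get
$1-z\in I$ in the first case and $(1-z)(1-w)\in I$ in the second. Finally, a
function $g$ in $I(\{1\}\times\Db)$, respectively in $I(X)$, is the sum of the
norm convergent series
\[
\sum_{n,m\ge0}\widehat g(n,m)(z^n-1)w^m,\quad\text{respectively}\quad
\sum_{n,m\ge0}\widehat g(n,m)(z^n-1)(w^m-1),
\]
all of whose terms lie in $I$.
\end{proof}

\begin{lem}\label{dini}
Let $f\in\A(\D^2)$ with $|f|\le1$, and suppose that $f(\cdot,w)$ is outer for
every $w\in\Db$. Then $(1-|z|)\log|f(z,w)|\to0$ as $|z|\to1$, uniformly in
$w\in\Db$.
\end{lem}

\begin{proof}
For $0\le r<1$, $\xi\in\T$ and $w\in\Db$, the Poisson formula for outer
functions reads
\[
\frac{1-r}{1+r}\log\frac1{|f(r\xi,w)|}
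=\int_\T\frac{(1-r)^2}{(1-r)^2+r|\zeta-\xi|^2}\,
\log\frac1{|f(\zeta,w)|}\,\frac{|d\zeta|}{2\pi}.
\]
The left side is continuous in $(\xi,w)$ on the compact set $\T\times\Db$. For
$\zeta\ne\xi$ the kernel decreases to $0$ as $r\uparrow1$, so the right side
decreases to $0$ by dominated convergence. By Dini's theorem the convergence is
uniform.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Suppose that $1-z\in I(f)$, and fix $w\in\Db$. Then $1-z$ is a uniform limit of
multiples of $f(\cdot,w)$ in $\A(\D)$. So the inner factor of $f(\cdot,w)$
divides $1-z$, and is therefore constant. This proves necessity.

For sufficiency we prove slightly more:
\begin{equation}\label{more}
\left.\begin{array}{l}
Z_f\subset\{1\}\times\Db\\[2pt]
f(\cdot,w)\text{ outer for all }w\in\Db
\end{array}\right\}
\quad\Longrightarrow\quad I(\{1\}\times\Db)\subset I(f).
\end{equation}
We may assume that $\|f\|_{\alpha,\beta}\le1$. Let $0<a<1$. Since
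$1-|\lambda|\le\theta$ on $\Gamma$, Lemma~\ref{dini} allows us to choose
$\theta\le a^3$ so small that \eqref{H} holds with $K=\T$. Apply
Proposition~\ref{key} with $\psi=1$, so that $q=\chi(z)/f(z,w)$. For each
$z\in\T$ the function $q(z,\cdot)$ belongs to $\A(\D)$, so $\widehat q(n,m)=0$
whenever $m<0$. Hence \eqref{neg} gives
\[
\|\chi(z)-fq^+\|_{\alpha,\beta}=\|f(q-q^+)\|_{\alpha,\beta}
\le\|q-q^+\|_{\alpha,\beta}\le Ca .
\]
Let $a\to0$. By Lemma~\ref{cut}(1) and \eqref{C2}, $fq^+\to(1-z)^{10}$ in $\Ap$.
Thus $(1-z)^{10}\in I(f)$, and Lemma~\ref{syn} gives \eqref{more}.
\end{proof}

\begin{proof}[Proof of the Corollary]
Necessity follows as above from $1-z\in I(f)$ and $1-w\in I(f)$.

Conversely, suppose that $f(\cdot,1)$ and $g=f(1,\cdot)$ are outer. For $w\ne1$
the function $f(\cdot,w)$ has no zeros in $\Db$, so it is outer too. By
\eqref{more}, $I(f)$ contains $1-z$ and $f(z,w)-g(w)$, hence also $g(w)$. Now
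apply \eqref{more} to the function $(z,w)\mapsto g(z)$ in $\A^+_{\beta,\beta}$,
and set $w=0$. This gives analytic functions $h_k\in\A_\beta$ with
$\|gh_k-(1-z)\|_\beta\to0$. Therefore $1-w=\lim g(w)h_k(w)\in I(f)$. So $I(f)$
contains every $z^nw^m-1$, and with them every function
$F=\sum\widehat F(n,m)(z^nw^m-1)$ in $I(\{(1,1)\})$.
\end{proof}

\section{Proof of Theorem 2}

We may again assume that $\|f\|_{\alpha,\beta}\le1$. By the hypothesis,
continuity and compactness, for each $\varepsilon>0$ there is a constant
$M_\varepsilon$ such that
\[
\log\frac1{|f|}\le\frac\varepsilon\rho+M_\varepsilon
\qquad\text{on }\Db^2\setminus X .
\]
Every point of $\Gamma\cup J$ is at distance at least $\theta/2$ from $1$, and
$1-|\lambda|\le\theta$ on $\Gamma$. Hence
\[
(1-|\lambda|)\log\frac1{|f(\lambda,w)|}\le2\varepsilon+M_\varepsilon\theta,
\qquad\lambda\in\Gamma,\ w\in J,
\]
and the same bound holds for $f(w,\lambda)$.

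Let $0<a<1$. Choose first $\varepsilon$ and then $\theta\le a^3$ so small that
\eqref{H} holds with $K=J$, both for $f\in\Ap$ and for the transposed function
$f(w,z)\in\A^+_{\beta,\alpha}$. Apply Proposition~\ref{key} to each of them with
$\psi=\chi$, and put
\[
q(z,w)=\frac{\chi(z)\chi(w)}{f(z,w)} .
\]
The first application bounds the coefficients $\widehat q(n,m)$ with $n<0$, and
the second bounds those with $m<0$. Together they give
\[
\|\chi(z)\chi(w)-fq^+\|_{\alpha,\beta}\le\|q-q^+\|_{\alpha,\beta}
\le Ca\,\|\chi\|_{C^2}.
\]
Let $a\to0$. By Lemma~\ref{cut}(1) and \eqref{C2}, the right side tends to $0$,
and $\chi(z)\chi(w)\to(1-z)^{10}(1-w)^{10}$ in $\A_{\alpha,\beta}$. Thus
$(1-z)^{10}(1-w)^{10}\in I(f)$, and Lemma~\ref{syn} gives $I(f)=I(X)$. \qed

\end{document}
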